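\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\Tr{\operatorname{Tr}}
\def\wh{\widehat}
\def\uh{\underline h}
\def\toD{\stackrel{\mathcal D}{\longrightarrow}}
\def\toP{\stackrel{\P}{\longrightarrow}}

\title{Asymptotic normality of the Quasi Maximum Likelihood Estimator for
causal processes with finite variance and slowly decreasing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian Quasi-Maximum Likelihood Estimator (QMLE) of a multidimensional
causal process is shown to be asymptotically normal when the process has a
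finite variance and the innovations have a finite fourth moment. This covers
BEKK and VEC GARCH processes, for which a sixth moment of the process has been
required, and ARMA-GARCH processes, for which a fourth moment has been
required. The Lipschitz coefficients of the model have to be $o(j^{-3/2})$,
and this rate is exact. Slower rates are reached by a suitable choice of the
initial values: any rate $j^{-\ell}$ with $\ell>1$ is allowed for additive
models such as TARCH($\infty$), for ARCH($\infty$) processes with a fourth
moment, and for general contractive models in dimensions one and two.
\end{abstract}

\section{Introduction}
We observe $X_1,\ldots,X_n$ from a stationary $\R^m$-valued process satisfying
\begin{equation}\label{sys}
X_t=M_{\theta_0}(X_{t-1},X_{t-2},\ldots)\,\xi_t
+f_{\theta_0}(X_{t-1},X_{t-2},\ldots),\qquad t\in\Z .
\end{equation}
The $\xi_t$ are i.i.d.\ in $\R^p$ with $\E\xi_0=0$ and $\E\xi_0\xi_0'=I_p$, the
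matrix $M_\theta$ is $m\times p$, and the unknown $\theta_0$ lies in a compact
set $\Theta\subset\R^d$. Put $H_\theta=M_\theta M_\theta'$. Multivariate GARCH,
ARMA-GARCH, ARCH($\infty$) and non-linear AR($\infty$) processes all have this
form.

For $\Psi=f$, $M$ or $H$ and a sequence of initial values $u=(u_i)_{i\ge1}$,
write
\[
\Psi^t_\theta=\Psi_\theta(X_{t-1},X_{t-2},\ldots),\qquad
\wh\Psi^t_\theta=\Psi_\theta(X_{t-1},\ldots,X_1,u_1,u_2,\ldots).
\]
The Gaussian contrast is
\begin{equation}\label{q}
q_t(\theta)=(X_t-f^t_\theta)'(H^t_\theta)^{-1}(X_t-f^t_\theta)
+\log\det H^t_\theta ,
\end{equation}
and $\wh q_t$ is its observable version, built from $\wh f^t$ and $\wh H^t$. The
QMLE $\wh\theta_n$ is any measurable minimizer of $\sum_{t=1}^n\wh q_t$ over
$\Theta$.

Bardet and Wintenberger \cite[Theorem 2]{BW} proved that $\wh\theta_n$ is
asymptotically normal under two main restrictions. The first is a contraction
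condition which forces $\E\|X_0\|^4<\infty$. The second is that the Lipschitz
coefficients of the model at lag $j$ are $O(j^{-\ell})$ with $\ell>3/2$. This
paper deals with both.

For univariate pure GARCH models no moment condition on $X$ is needed, see
Francq and Zako\"{\i}an \cite{FZ}, but this relies on their special structure.
For the BEKK model Comte and Lieberman \cite{CL} assume a moment of order $8$.
Hafner and Preminger \cite{HP} treat VEC models with the order $6$, which is
still the primitive condition in the recent work of Gong and Jiang \cite{GJ}.
On the other side, Avarucci, Beutner and Zaffaroni \cite{ABZ} exhibit BEKK-ARCH
models whose score has a finite variance if and only if $\E\|X_0\|^2<\infty$.
For ARMA-GARCH models the order $4$ is used in \cite{FZ}. Ling \cite{Ling}
describes the limit law of the QMLE without a fourth moment as an open problem,
and turns to self-weighted and one-step local estimators; see Cai, Liu and Ling
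\cite{CLL} for the vector case. Theorem \ref{th:an} below shows that the order
$2$ is sufficient for the QMLE itself in the general model \eqref{sys}, and
Proposition \ref{pr:garch} does so for BEKK, VEC and ARMA-GARCH models.

The restriction $\ell>3/2$ also appears in the study of ARCH($\infty$) models
by Robinson and Zaffaroni \cite{RZ}, who give heuristic reasons to expect an
asymptotic bias when it fails. We compute this bias in Proposition
\ref{pr:arch}. We then show in Theorems \ref{th:add} and \ref{th:sim} that it
can be removed by changing $u$ only, with no loss in rate or in asymptotic
variance. For linear long-memory processes, Bardet and Tchabo MBienkeu
\cite{BT} reach the rate $\sqrt n$ with $\ell<3/2$; there the neglected part of
the past is centered. We know of no such result for the non-linear class
\eqref{sys}.

Two ideas lead to the moment condition. First, $\theta\mapsto H^t_\theta$ is
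nonnegative and twice differentiable, so that its derivative is controlled by
its square root. This is the inequality of Glaeser \cite{Gl}, whose matrix form
is classical for diffusion coefficients \cite[Section 5.2]{SV}. Second, we do
not bound the Hessian of $q_t$ uniformly near $\theta_0$. We bound its Taylor
remainder, which is integrable under a second moment, and conclude from a
quadratic approximation in the manner of Pollard \cite{Po}.

The assumptions are listed in Section \ref{sec:ass} and the theorems in Section
\ref{sec:res}. Examples follow in Section \ref{sec:ex}, and proofs in Section
\ref{sec:proofs}.

\section{Notation and assumptions}\label{sec:ass}
Our conventions are the following.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean or operator norm,
$\|Y\|_2=(\E\|Y\|^2)^{1/2}$, and $\preceq$ is the usual order on symmetric
matrices.
\item $\partial$ is differentiation in $\theta$, and
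$\|g\|_A=\sup_{\theta\in A}\|g(\theta)\|$. With the ball $V$ of {\bf (A3)}
below, $\|g\|_*=\|g\|_\Theta+\|\partial g\|_V+\|\partial^2g\|_V$. Note that
$\|gh\|_*\le2\|g\|_*\|h\|_*$.
\item $(\R^m)^\infty$ is the set of sequences with finitely many non-zero
terms.
\item $C$ is a constant which does not depend on $t$ or $n$ and may change from
line to line.
\end{itemize}

\subsection{Stationarity and the parameter set $\Theta(2)$}
\begin{description}
\item[(S)] The sequence $(X_t,\xi_t)$ is stationary, ergodic and satisfies
\eqref{sys}, $\xi_t$ is independent of
$\mathcal F_{t-1}=\sigma(X_s,\xi_s;\,s<t)$, and $\E\|X_0\|^2<\infty$.
\end{description}
A sufficient condition is as follows. Let $\alpha_j(f,\theta)$ and
$\alpha_j(M,\theta)$ be the Lipschitz constants of $f_\theta$ and $M_\theta$ in
their $j$-th argument, and put
\[
a_j(\theta)=\alpha_j(f,\theta)+\sqrt p\,\alpha_j(M,\theta),\qquad
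a(\theta)=\sum_{j\ge1}a_j(\theta),\qquad \Theta(2)=\{\theta:a(\theta)<1\}.
\]
\begin{Proposition}[Doukhan and Wintenberger \cite{DW}]\label{pr:dw}
Let $\theta\in\Theta(2)$ and let $(\zeta_t)$ be i.i.d., not necessarily
centered, with $\E\|\zeta_0\|^2\le p$. Equation \eqref{sys} with
$(\theta,\zeta)$ in place of $(\theta_0,\xi)$ has a unique square integrable
solution of the form $Y_t=\varphi(\zeta_t,\zeta_{t-1},\ldots)$.
\end{Proposition}
Minkowski's inequality then gives
$\|Y_0\|_2\le(\|f_\theta(0)\|+\sqrt p\,\|M_\theta(0)\|)/(1-a(\theta))$.

\subsection{Uniform assumptions on $\Theta$}
As in \cite{BW}, regularity may be imposed on $M$ or on $H$. The symbol $\Psi$
ranges over $\{f,M\}$ in \emph{case M} and over $\{f,H\}$ in \emph{case H}. Put
$\psi(z)=z$ if $\Psi=f$ or $M$, and $\psi(z)=zz'$ if $\Psi=H$. Below, $x$ and
$y$ range over $(\R^m)^\infty$.
\begin{description}
\item[(A1)] $\theta\mapsto\Psi_\theta(x)$ is continuous on $\Theta$, and
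$\|\Psi(x)-\Psi(y)\|_\Theta\le\sum_j\alpha_j\|\psi(x_j)-\psi(y_j)\|$ with
$\sum_j\alpha_j<\infty$.
\item[(A2)] For some $\uh>0$, $H_\theta(x)\succeq\uh I_m$ for all
$\theta\in\Theta$ and all $x$.
\item[(A3)] $\Theta$ contains a closed ball $V$ of center $\theta_0$ and radius
$2\rho>0$ on which $\theta\mapsto\Psi_\theta(x)$ is $\mathcal C^2$, and for
$k=1,2$,
\[
\|\partial^k\Psi(x)-\partial^k\Psi(y)\|_V\le
\sum_j\alpha^{(k)}_j\|\psi(x_j)-\psi(y_j)\|,\qquad\sum_j\alpha_j^{(k)}<\infty .
\]
\end{description}
Put $\bar\alpha_j=\alpha_j+\alpha_j^{(1)}+\alpha_j^{(2)}$. When {\bf (A3)} is not
assumed, $\bar\alpha_j$ means $\alpha_j$ and $\|\cdot\|_*$ means
$\|\cdot\|_\Theta$. By completeness, the functions and the inequalities above
extend to all sequences with $\sum_j\bar\alpha_j\|x_j\|^2<\infty$. Under
{\bf (S)} this includes $(X_{t-1},X_{t-2},\ldots)$ almost surely.

\begin{Remark}\normalfont
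In \cite{BW}, (A2) is written as $\det H_\theta\ge\underline H$, and the proofs
use it through the bound $\|H_\theta^{-1}\|\le\underline H^{-1/m}$. For $m\ge2$
the first inequality does not imply the second, as
$\operatorname{diag}(s,1/s)$ shows. Our {\bf (A2)} is the second one. For $m=1$
they coincide.
\end{Remark}

\subsection{Identifiability and variance conditions}
\begin{description}
\item[(Id)] If $\theta\in\Theta$ and
$(f^0_\theta,H^0_\theta)=(f^0_{\theta_0},H^0_{\theta_0})$ a.s., then
$\theta=\theta_0$.
\item[(Var)] If the derivatives of $f^0$ and $H^0$ at $\theta_0$ in the
direction $v\in\R^d$ both vanish a.s., then $v=0$.
\end{description}
We write {\bf (AN)} for the conjunction of {\bf (S)}, {\bf (A1)}--{\bf (A3)},
{\bf (Id)}, {\bf (Var)} and $\E\|\xi_0\|^4<\infty$.

\section{Asymptotic behavior of the QMLE}\label{sec:res}
\subsection{Invertibility}
The effect of the initial values is measured through
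\begin{gather*}
\Delta_t=\sum_\Psi\Big(\|\wh\Psi^t_{\theta_0}-\Psi^t_{\theta_0}\|
+\|\partial\wh\Psi^t_{\theta_0}-\partial\Psi^t_{\theta_0}\|\Big),\\
\Lambda(u)=\sup_{k\ge1}\frac1k\sum_{i=1}^k\big(1+\|X_{1-i}\|^2+\|u_i\|^2\big).
\end{gather*}
By the ergodic theorem, $\Lambda(u)$ is a.s.\ finite when $u$ is bounded.

\begin{Lemma}\label{le:inv}
Assume {\bf (S)} and {\bf (A1)}. Let
$K_t^2=C_0(1+\sum_j\bar\alpha_j\|X_{t-j}\|^2)$ with $C_0\ge1$ large enough.
\begin{enumerate}
\item We have $\|f^t\|_*^2+\|H^t\|_*\le K_t^2$, and $\|M^t\|_*\le K_t$ in case
M. If $u$ is a fixed bounded sequence, the same bounds hold for $\wh f^t$,
$\wh H^t$, $\wh M^t$, and $n^{-1}\sum_{t\le n}\|\wh\Psi^t-\Psi^t\|_*\to0$ a.s.
\item Under {\bf (A3)}, for any $u$, any $\ell>1$ and all $t\ge1$,
\[
\Delta_t\le C\Lambda(u)\,t^{1-\ell}\sup_{j\ge t}j^\ell(\alpha_j+\alpha_j^{(1)}),
\qquad
\|\wh\Psi^t-\Psi^t\|_*\le C\Lambda(u)\,t^{1-\ell}\sup_{j\ge t}j^\ell\bar\alpha_j .
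\]
\end{enumerate}
\end{Lemma}
See Section \ref{p:inv} for the proof.

\subsection{Strong consistency}
The rate $\ell>3/2$ of \cite[Theorem 1]{BW} is not needed at this stage.
\begin{Theorem}\label{th:cons}
Assume {\bf (S)}, {\bf (A1)}, {\bf (A2)} and {\bf (Id)}, and let $u$ be a fixed
bounded sequence. Then $\wh\theta_n\to\theta_0$ a.s.
\end{Theorem}
See Section \ref{p:cons} for the proof.

\subsection{Asymptotic normality}
Put $F=\E\,\partial^2q_0(\theta_0)$,
$G=\E[\partial q_0(\theta_0)\partial q_0(\theta_0)']$ and
\[
S_n=\frac1n\sum_{t=1}^n\partial q_t(\theta_0),\qquad
\wh F_n=\frac1n\sum_{t=1}^n\partial^2\wh q_t(\wh\theta_n),\qquad
\wh G_n=\frac1n\sum_{t=1}^n\partial\wh q_t(\wh\theta_n)\,
\partial\wh q_t(\wh\theta_n)'.
\]
\begin{Theorem}\label{th:an}
Assume {\bf (AN)}. Then $F$ and $G$ are finite and $F$ is positive definite.
If moreover $u$ is a fixed bounded sequence and
\begin{equation}\label{rate}
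\alpha_j+\alpha_j^{(1)}=o(j^{-3/2}),
\end{equation}
then
\begin{equation}\label{clt}
\begin{gathered}
\sqrt n(\wh\theta_n-\theta_0)=-F^{-1}\sqrt n\,S_n+o_P(1)\toD
\mathcal N_d(0,F^{-1}GF^{-1}),\\
\wh F_n\toP F,\qquad\wh G_n\toP G .
\end{gathered}
\end{equation}
\end{Theorem}
See Section \ref{p:an} for the proof. In particular the set $\Theta(4)$ of
\cite[Theorem 2]{BW} can be replaced by $\Theta(2)$, and no contraction
condition is needed once {\bf (S)} is known.

\begin{Remark}\normalfont
None of the three quantitative conditions can be weakened in this generality.
In the models of \cite{ABZ}, $G$ is finite only if $\E\|X_0\|^2<\infty$. In the
model $X_t=\sqrt\theta\,\xi_t$, it is finite only if $\E\xi_0^4<\infty$.
Finally, $o$ cannot be replaced by $O$ in \eqref{rate}, see Section
\ref{ex:arch}.
\end{Remark}

\subsection{Slowly decreasing coefficients}\label{sec:slow}
We now let $u$ depend on the sample, and we replace \eqref{rate} by
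\begin{equation}\label{slow}
\bar\alpha_j=O(j^{-\ell})\qquad\text{for some }\ell\in(1,3/2).
\end{equation}
In this subsection we are in case M, $\theta_0\in\Theta(2)$, and $X$ is the
solution given by Proposition \ref{pr:dw}.

Call the model \emph{additive} if
$\Psi_\theta(x)=\Psi_{0,\theta}+\sum_{j\ge1}\Psi_{j,\theta}(x_j)$, with
$\Psi_{j,\theta}(0)=0$, for $\Psi=f$ and $M$. For such models it is enough to
wrap the sample around a circle, a device used by Politis and Romano \cite{PR}
to center the block bootstrap.

\begin{Theorem}\label{th:add}
Assume {\bf (AN)} and \eqref{slow}, and let the model be additive. Then
\eqref{clt} holds for the QMLE computed with
$u=(X_n,\ldots,X_1,X_n,\ldots,X_1,\ldots)$.
\end{Theorem}

In a non-additive model the joint law of the remote past matters, and we
simulate it by a residual bootstrap. Assume $p=m$ and $\Theta\subset\Theta(2)$.
Start from $u^{(0)}=0$ and, given $u^{(k)}$, proceed as follows.
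\begin{enumerate}
\item With $u=u^{(k)}$, compute the QMLE $\wh\theta^{(k)}_n$ and the residuals
$\wh\xi_t=(\wh M^t_\theta)^{-1}(X_t-\wh f^t_\theta)$ at
$\theta=\wh\theta_n^{(k)}$.
\item Let $\wh\mu_n$ be the empirical law of
$s_n\wh\xi_1,\ldots,s_n\wh\xi_n$, where $s_n$ is the largest $s\le1$ such that
$s^2n^{-1}\sum_t\|\wh\xi_t\|^2\le m$.
\item Draw new i.i.d.\ innovations from $\wh\mu_n$. Let $\widetilde Y$ be the
corresponding solution in Proposition \ref{pr:dw} with parameter
$\wh\theta_n^{(k)}$, and put
$u^{(k+1)}=(\widetilde Y_0,\widetilde Y_{-1},\ldots)$.
\end{enumerate}

\begin{Theorem}\label{th:sim}
Assume {\bf (AN)}, $p=m$, $\Theta\subset\Theta(2)$, and \eqref{slow} with
\[
\ell>\frac32-\frac1{\max(m,2)} .
\]
Then $\wh\theta_n^{(k)}$ satisfies \eqref{clt} for every fixed $k$ such that
$(k+1)(\ell-1)>1/2$.
\end{Theorem}
Both theorems are proved in Section \ref{p:slow}. The threshold in Theorem
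\ref{th:sim} is below $3/2$ in every dimension, and it equals $1$ when $m\le2$.
We do not know whether it is optimal for non-additive models with $m\ge3$. Step
3 is an exact draw from a stationary law, and its numerical approximation is
not studied here.

\section{Examples}\label{sec:ex}
In this section {\bf (Id)}, {\bf (Var)} and $\E\|\xi_0\|^4<\infty$ are assumed.
All the coefficients are continuous functions on $\Theta$, of class
$\mathcal C^2$ on a closed ball $V\subset\Theta$ centered at $\theta_0$.

\subsection{ARCH($\infty$) processes}\label{ex:arch}
Let $m=p=1$, $f=0$ and $H_\theta(x)=b_0(\theta)+\sum_{j\ge1}b_j(\theta)x_j^2$,
with $b_j\ge0$, $\inf_\Theta b_0>0$ and $\sum_{j\ge1}b_j(\theta_0)<1$. Condition
{\bf (S)} holds by \cite{GKL}, and we are in case H.

\begin{Proposition}\label{pr:arch}
Assume that $\|b_j\|_*=O(j^{-\ell})$ for some $\ell>1$.
\begin{enumerate}
\item Let $u=0$ and $b_j(\theta_0)\sim cj^{-\lambda}$ with $c>0$ and
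$1<\lambda\le3/2$. Put
\[
\beta=\frac{c\,\E X_0^2}{(\lambda-1)(2-\lambda)}\,F^{-1}\,
\E\Big[\frac{\partial H^0_{\theta_0}}{(H^0_{\theta_0})^2}\Big].
\]
If $\lambda<3/2$, then $n^{\lambda-1}(\wh\theta_n-\theta_0)\toP\beta$. If
$\lambda=3/2$, then
$\sqrt n(\wh\theta_n-\theta_0)\toD\mathcal N_d(\beta,F^{-1}GF^{-1})$.
\item If $\E X_0^4<\infty$ and $u_i^2=n^{-1}\sum_{t=1}^nX_t^2$ for all $i$,
then \eqref{clt} holds.
\end{enumerate}
\end{Proposition}
If $b_0$ is a coordinate of $\theta$ on which the other $b_j$ do not depend,
the last expectation has a positive coordinate, so that $\beta\ne0$. This
confirms the bias anticipated in \cite[Section 3]{RZ}. The model
$\theta=(b_0,c)$, $b_j=cj^{-3/2}$, with Gaussian innovations, shows that
\eqref{rate} is exact. The initial values of part 2 are those used in empirical
work on hyperbolic models since Baillie, Bollerslev and Mikkelsen \cite{BBM}.
When $\ell>3/2$, the results of \cite{RZ} allow an infinite variance and are
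not contained in ours.

\subsection{TARCH($\infty$), NLARCH($\infty$) and non-linear AR($\infty$) models}
These three families of \cite[Section 4]{BW} are additive and belong to case M.
Take for instance $X_t=\sigma_t\xi_t$ with
\[
\sigma_t=b_0(\theta_0)+\sum_{j\ge1}\big[b_j^+(\theta_0)\max(X_{t-j},0)
+b_j^-(\theta_0)\max(-X_{t-j},0)\big],
\]
where $b_j^\pm\ge0$, $\inf_\Theta b_0>0$ and
$\sum_j\max(b_j^+(\theta_0),b_j^-(\theta_0))<1$. Theorem \ref{th:add} applies as
soon as $\|b_j^\pm\|_*=O(j^{-\ell})$ for some $\ell>1$. In \cite{BW} the sum
must be smaller than $(\E\xi_0^4)^{-1/4}$, and the coefficients and their first
derivatives must decrease with an exponent larger than $3/2$.

\subsection{Multivariate GARCH and ARMA-GARCH models}
Consider the system
\begin{equation}\label{garch}
\begin{gathered}
X_t=\phi+\sum_{i=1}^s\Phi_iX_{t-i}+\varepsilon_t
-\sum_{i=1}^{s'}\Upsilon_i\varepsilon_{t-i},\qquad
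\varepsilon_t=(H^t)^{1/2}\xi_t,\\
H^t=\Omega+\sum_{i=1}^q\mathcal A_i(\varepsilon_{t-i}\varepsilon_{t-i}')
+\sum_{i=1}^{q'}\mathcal B_i(H^{t-i}),
\end{gathered}
\end{equation}
whose coefficients are functions of $\theta$. For every $\theta\in\Theta$ we
assume that $\Omega$ is positive definite, that $\mathcal A_i$ and
$\mathcal B_i$ are linear maps on symmetric matrices which preserve
nonnegativity, and that
\[
\det\Big(I-\sum_i\Upsilon_iz^i\Big)\ne0\quad\text{and}\quad
\det\Big(I-\sum_i\mathcal B_iz^i\Big)\ne0\qquad\text{for }|z|\le1 .
\]
Inverting the two recursions puts \eqref{garch} in the form \eqref{sys}. The
BEKK model corresponds to $\mathcal A_i(S)=\sum_kA_{ik}SA_{ik}'$ and
$\mathcal B_i(S)=\sum_kB_{ik}SB_{ik}'$. Here $\wh f^t$ and $\wh H^t$ are
computed by running the recursions from arbitrary fixed initial values,
nonnegative for $H$.

\begin{Proposition}\label{pr:garch}
If {\bf (S)} holds, the QMLE of the model \eqref{garch} satisfies \eqref{clt}.
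\end{Proposition}
For a pure BEKK model, {\bf (S)} holds when $\xi_0$ has a density which is
positive near $0$ and $\sum_i\mathcal A_i+\sum_i\mathcal B_i$ has spectral
radius less than $1$ at $\theta_0$, see Boussama, Fuchs and Stelzer
\cite[Theorem 2.4]{BFS}. The gap between the order $2$ of \cite{ABZ} and the
order $6$ of \cite{HP,GJ} is thus closed. The asymptotic covariance is also
estimated consistently under a second moment, where
\cite[Corollary 3.7]{GJ} uses the order $8$. For $m=1$ the proposition answers
the question of \cite{Ling} for processes with finite variance. The integrated
case is not covered.

\section{Proofs}\label{sec:proofs}
The results are proved in the order in which they were stated. Throughout,
\[
W_t=1+\|\xi_t\|^2,\qquad U_t=K_t^2W_t .
\]
Since $K_t$ and $W_t$ are independent, $\E U_0<\infty$. If
$\E\|\xi_0\|^4<\infty$, then also $\E K_0^2W_0^2<\infty$.

\subsection{Proof of Lemma \ref{le:inv}}\label{p:inv}
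We have $\|\Psi(x)\|_*\le\|\Psi(0)\|_*+\sum_j\bar\alpha_j\|\psi(x_j)\|$. The
bounds by $K_t$ follow from the Cauchy--Schwarz inequality and from
$\|MM'\|_*\le2\|M\|_*^2$. With $y_i=1+\|X_{1-i}\|^2+\|u_i\|^2$,
\begin{equation}\label{tail}
\|\wh\Psi^t-\Psi^t\|_*\le\sum_{i\ge1}\bar\alpha_{t+i-1}\,y_i,\qquad
\Delta_t\le2\sum_{i\ge1}(\alpha_{t+i-1}+\alpha^{(1)}_{t+i-1})\,y_i .
\end{equation}
If $u$ is bounded and $t\ge k$, the first sum is at most
$C\sum_{j\ge k}\bar\alpha_j(1+\|X_{t-j}\|^2)$, which is stationary and ergodic
in $t$. The upper limit of its Ces\`aro means is therefore at most
$C\sum_{j\ge k}\bar\alpha_j$ a.s. Letting $k\to\infty$ proves part 1.

For nonincreasing summable weights $w_i$, any $y_i\ge0$ and
$\bar y_k=k^{-1}\sum_{i\le k}y_i$,
\begin{equation}\label{abel}
\sum_{i\ge1}w_iy_i=\sum_{k\ge1}k(w_k-w_{k+1})\,\bar y_k,\qquad
\sum_{k\ge1}k(w_k-w_{k+1})=\sum_{i\ge1}w_i .
\end{equation}
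Hence $\sum_i(t+i-1)^{-\ell}y_i\le C\Lambda(u)t^{1-\ell}$, and part 2 follows
from \eqref{tail}.

\subsection{Proof of Theorem \ref{th:cons}}\label{p:cons}
Since $\|X_t\|\le K_t(1+\|\xi_t\|)$, Lemma \ref{le:inv} and {\bf (A2)} give
$\|q_t\|_\Theta+\|\wh q_t\|_\Theta\le CU_t$. The ergodic theorem for random
continuous functions with integrable supremum \cite[Theorem 2.7]{SM} yields
$\|n^{-1}\sum_tq_t-\E q_0\|_\Theta\to0$ a.s.

On $\{U_t\le R\}$, the arguments of the smooth function \eqref{q} stay in a
compact convex set on which $H\succeq\uh I_m$. In case M we also have
$\|\wh H^t-H^t\|_\Theta\le2K_t\|\wh M^t-M^t\|_\Theta$. Thus
\begin{equation}\label{trunc}
\frac1n\sum_{t=1}^n\|\wh q_t-q_t\|_\Theta\le
\frac{C_R}n\sum_{t=1}^n\sum_\Psi\|\wh\Psi^t-\Psi^t\|_\Theta
+\frac Cn\sum_{t=1}^nU_t\mathbf 1_{\{U_t>R\}} .
\end{equation}
Let $n\to\infty$ and then $R\to\infty$. It follows that $n^{-1}\sum_t\wh q_t$
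converges uniformly, a.s., to the continuous function $\E q_0$.

Let $\lambda_1,\ldots,\lambda_m>0$ be the eigenvalues of
$(H^0_\theta)^{-1}H^0_{\theta_0}$. Conditioning on $\mathcal F_{-1}$ gives
\[
\E q_0(\theta)-\E q_0(\theta_0)=
\E\Big[\|(H^0_\theta)^{-1/2}(f^0_\theta-f^0_{\theta_0})\|^2
+\sum_{i=1}^m(\lambda_i-1-\log\lambda_i)\Big].
\]
By {\bf (Id)} this is positive for $\theta\neq\theta_0$. As $\Theta$ is compact,
the theorem follows.

\subsection{Proof of Theorem \ref{th:an}}\label{p:an}
We state three lemmas, deduce the theorem, and then prove the lemmas. The first
one is deterministic.

\begin{Lemma}\label{le:key}
Let $f_\theta\in\R^m$ and $H_\theta\succeq\uh I_m$ be $\mathcal C^2$ on $V$, with
$\|f\|_*\le K$ and $\|H\|_*\le K^2$ for some $K\ge1$. For $x\in\R^m$ put
\[
e_\theta=H_\theta^{-1/2}(x-f_\theta),\qquad
q(\theta)=\|e_\theta\|^2+\log\det H_\theta,\qquad w=1+\|e_{\theta_0}\|^2 .
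\]
Let a dot denote the derivative in a unit direction. There is $C$, depending
only on $m$, $\uh$ and $\rho$, such that for $\|v\|\le\rho$ and
$\theta=\theta_0+v$,
\begin{gather}
\|H_\theta^{-1/2}\dot H_\theta H_\theta^{-1/2}\|\le CK,\label{k1}\\
\|\partial^kq(\theta)\|\le CK^k(1+K\|v\|)^2\,w,\qquad k=1,2,\label{k2}\\
|q(\theta)-q(\theta_0)-v'\partial q(\theta_0)|\le CK^2w\,\|v\|^2 .\label{k3}
\end{gather}
\end{Lemma}
On a fixed ball, the bound \eqref{k2} for the Hessian is of order $K^4$, whereas
\eqref{k3} is of order $K^2$. This is what makes a second moment sufficient.

The second lemma uses no Lipschitz condition. The approximations in it may
depend on $n$ and need not be adapted.

\begin{Lemma}\label{le:lin}
Assume {\bf (S)}, {\bf (Id)}, {\bf (Var)} and $\E\|\xi_0\|^4<\infty$. Let
$(f^t,H^t)$ and $(\wh f^t,\wh H^t)$, $t\le n$, be continuous on $\Theta$ and
$\mathcal C^2$ on $V$, with $H^t,\wh H^t\succeq\uh I_m$. Suppose that
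$\|f^t\|_*^2+\|H^t\|_*\le K_t^2$, where $K_t\ge1$ is a fixed measurable function
of $(X_{t-1},X_{t-2},\ldots)$ and $\E K_0^2<\infty$. With all functions evaluated
at $\theta_0$, put $P_t=(H^t)^{1/2}(\wh H^t)^{-1}(H^t)^{1/2}$ and
\[
D_t=\|\wh f^t-f^t\|+\|P_t-I_m\|
+K_t^{-1}\big(\|\partial\wh f^t-\partial f^t\|
+\|\partial\wh H^t-\partial H^t\|\big).
\]
Put $\eta_t=\min(1,\|\wh f^t-f^t\|_*+\|\wh H^t-H^t\|_*)$, and suppose that
\begin{equation}\label{hyp}
\max_{t\le n}\Big\{D_t+K_t^{-2}\big(\|\wh f^t\|_*^2+\|\wh H^t\|_*\big)\Big\}
=O_P(1),\qquad\frac1n\sum_{t=1}^n\eta_t\toP0 .
\end{equation}
Let $\wh S_n=n^{-1}\sum_{t\le n}\partial\wh q_t(\theta_0)$. Then:
\begin{enumerate}
\item $F$ and $G$ are finite, $F$ is positive definite and
$\sqrt nS_n\toD\mathcal N_d(0,G)$;
\item $\|\wh S_n-S_n\|\le O_P(1)\,n^{-1}\sum_{t\le n}W_tK_tD_t$;
\item $\wh\theta_n\toP\theta_0$ and
$\wh\theta_n-\theta_0=-F^{-1}\wh S_n+o_P(1)\|\wh S_n\|$;
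\item if $\wh S_n-S_n=o_P(n^{-1/2})$, then \eqref{clt} holds.
\end{enumerate}
Part 1 does not use \eqref{hyp}.
\end{Lemma}

\begin{Lemma}\label{le:link}
Assume {\bf (AN)} and, for some $\ell>1$, one of the following conditions:
\begin{itemize}
\item[(a)] $u$ is a fixed bounded sequence and
$\alpha_j+\alpha_j^{(1)}=O(j^{-\ell})$;
\item[(b)] $u$ is random and may depend on $n$, $\Lambda(u)=O_P(1)$ and
$\bar\alpha_j=O(j^{-\ell})$.
\end{itemize}
Then Lemma \ref{le:lin} applies, and with
$B_n=n^{-1}\sum_{t\le n}W_tK_t\Delta_t$,
\begin{equation}\label{expan}
\wh\theta_n-\theta_0=-F^{-1}S_n+o_P(n^{-1/2})+O_P(1)B_n .
\end{equation}
Moreover \eqref{clt} holds if $B_n=o_P(n^{-1/2})$.
\end{Lemma}

The statement on $F$ and $G$ in Theorem \ref{th:an} is part 1 of Lemma
\ref{le:lin}. Under \eqref{rate}, Lemma \ref{le:inv} gives
$\Delta_t\le\Lambda(u)\epsilon_tt^{-1/2}$ with deterministic $\epsilon_t\to0$.
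Now $\Lambda(u)$ is a.s.\ finite and
$\E[n^{-1}\sum_tW_tK_t\epsilon_tt^{-1/2}]=o(n^{-1/2})$. Hence
$B_n=o_P(n^{-1/2})$, and Lemma \ref{le:link} proves the theorem.

\subsubsection*{Proof of Lemma \ref{le:key}}
Fix a unit direction $\nu\in\R^d$ and a unit vector $z\in\R^m$, and put
$g(s)=z'H_{\theta+s\nu}z$ for $|s|\le\rho$. As $g\ge0$ and $|g''|\le K^2$, we
have $s|g'(0)|\le g(0)+s^2K^2/2$ for $0<s\le\rho$. The choice
$s=\rho\sqrt{g(0)}/K$ is allowed because $g(0)\le K^2$. It gives Glaeser's
inequality
\begin{equation}\label{gla}
|z'\dot H_\theta z|\le cK\sqrt{z'H_\theta z},\qquad c=1/\rho+\rho/2 .
\end{equation}
Let $(z_i)$ be an orthonormal basis of eigenvectors of $H_\theta$, with
eigenvalues $\lambda_i$. Suppose $\lambda_i\ge\lambda_j$. Apply \eqref{gla} to
$(z_i\pm z_j)/\sqrt2$ and subtract if $i\ne j$, or apply it to $z_i$ if $i=j$.
We get
\[
|z_i'\dot H_\theta z_j|\le cK\sqrt{\lambda_i}\le
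cK\,\uh^{-1/2}\sqrt{\lambda_i\lambda_j},
\]
which proves \eqref{k1}.

By \eqref{gla}, $\theta\mapsto\sqrt{z'H_\theta z}$ is $cK$-Lipschitz on the ball
of radius $\rho$, and it is at least $\sqrt{\uh}$. With
$\kappa=1+c\,\uh^{-1/2}K\|v\|$ this gives
\begin{equation}\label{comp}
\kappa^{-2}H_{\theta_0}\preceq H_\theta\preceq\kappa^2H_{\theta_0}.
\end{equation}
Hence $\|e_\theta\|\le\kappa\|e_{\theta_0}\|+\uh^{-1/2}K\|v\|$, and
\begin{equation}\label{comp2}
1+\|e_\theta\|^2\le C(1+K\|v\|)^2w,\qquad
|\log\det H_\theta-\log\det H_{\theta_0}|\le CK\|v\| .
\end{equation}
Put $a=H^{-1/2}\dot f$, $b=H^{-1/2}\ddot f$, $A=H^{-1/2}\dot HH^{-1/2}$ and
$B=H^{-1/2}\ddot HH^{-1/2}$. Differentiation gives
\begin{align}
\dot q&=-2a'e-e'Ae+\Tr A,\label{d1}\\
\ddot q&=2\|a\|^2-2b'e+4a'Ae+2e'A^2e-e'Be+\Tr B-\Tr A^2 .\label{d2}
\end{align}
We have $\|a\|+\|b\|+\|A\|\le CK$ and $\|B\|\le CK^2$, so that \eqref{k2}
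follows from \eqref{comp2}.

If $K\|v\|\le1$, then \eqref{k3} follows from \eqref{k2} and Taylor's formula.
If $K\|v\|>1$, we bound the terms separately. By \eqref{comp2},
$|q(\theta)-q(\theta_0)|\le CK^2\|v\|^2w$. By \eqref{k2} at $\theta_0$,
$|v'\partial q(\theta_0)|\le CK\|v\|w\le CK^2\|v\|^2w$.

\subsubsection*{Proof of Lemma \ref{le:lin}}
1. At $\theta_0$ we have $e=(H^t)^{-1/2}M^t\xi_t$, and the matrix
$(H^t)^{-1/2}M^t$ has orthonormal rows. So $w\le W_t$,
$\E[e\,|\,\mathcal F_{t-1}]=0$ and $\E[ee'\,|\,\mathcal F_{t-1}]=I_m$. By
\eqref{k2}, $\|\partial q_t(\theta_0)\|\le CK_tW_t$ and
$\|\partial^2q_t(\theta_0)\|\le CU_t$, hence $G$ and $F$ are finite. By
\eqref{d1}, $(\partial q_t(\theta_0))$ is a stationary ergodic square integrable
martingale difference sequence, and the central limit theorem of \cite{Bi}
applies. By \eqref{d2}, in the unit direction $\nu$,
\[
\nu'F\nu=\E\big[2\|a\|^2+\Tr A^2\big],
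\]
which is positive by {\bf (Var)}.

\medskip
2. Let $E_n$ be the event that the maximum in \eqref{hyp} is at most $N$. For
large $N$, $\liminf_n\P(E_n)$ is as close to $1$ as we wish. It is therefore
enough to argue on $E_n$, with constants depending on $N$.

At $\theta_0$, put $\wh e=(H^t)^{-1/2}(X_t-\wh f^t)$. Define $\wh a$ and $\wh A$
like $a$ and $A$, from the derivatives of $\wh f^t$ and $\wh H^t$ but with the
same normalization $(H^t)^{-1/2}$. The directional derivative of $\wh q_t$ at
$\theta_0$ equals
\[
-2\,\wh a'P_t\wh e-\wh e\,'P_t\wh AP_t\wh e+\Tr(P_t\wh A).
\]
Here $\|\wh e-e\|+\|P_t-I_m\|\le CD_t$,
$\|\wh a-a\|+\|\wh A-A\|\le CK_tD_t$ and $D_t\le N$. Comparing with \eqref{d1}
one factor at a time, we obtain
$\|\partial\wh q_t(\theta_0)-\partial q_t(\theta_0)\|\le CW_tK_tD_t$.

\medskip
3. On $E_n$, Lemma \ref{le:key} applies to $\wh q_t$ with $K=\sqrt NK_t$ and
$w=1+\wh e\,'P_t\wh e\le CW_t$. In particular
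$\|\partial\wh q_t(\theta_0)\|\le CU_t$. As in Section \ref{p:cons},
$\|q_t\|_\Theta+\|\wh q_t\|_\Theta\le CU_t$.

The contrast and its first two derivatives are smooth functions of $X_t$, $f$,
$H$ and the derivatives of $f$ and $H$. On $E_n\cap\{U_t\le R\}$ these
arguments stay in a compact convex set on which $H\succeq\uh I_m$. Therefore, on
this event,
\begin{equation}\label{loc}
\|q_t\|_*+\|\wh q_t\|_*\le C_R,\qquad\|\wh q_t-q_t\|_*\le C_R\,\eta_t .
\end{equation}
Splitting the sums as in \eqref{trunc}, we get
$n^{-1}\sum_t\|\wh q_t-q_t\|_\Theta\toP0$ and $\wh S_n-S_n\toP0$. So
$\wh S_n\toP0$, and the argument of Section \ref{p:cons} gives
$\wh\theta_n\toP\theta_0$.

Define $r_n$ and, for $\delta\le\rho$, $\omega_n$ by
\[
\frac1n\sum_{t=1}^n\big(\wh q_t(\theta_0+v)-\wh q_t(\theta_0)\big)
=v'\wh S_n+\tfrac12v'Fv+r_n(v),\qquad
\omega_n(\delta)=\sup_{0<\|v\|\le\delta}\frac{|r_n(v)|}{\|v\|^2}.
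\]
Let $\chi_t(\delta)=\sup_{\|v\|\le\delta}
\|\partial^2q_t(\theta_0+v)-\partial^2q_t(\theta_0)\|$. For
$0<\|v\|\le\delta$, consider on $E_n$ the quantity
\[
\|v\|^{-2}\,\big|\wh q_t(\theta_0+v)-\wh q_t(\theta_0)
-v'\partial\wh q_t(\theta_0)-\tfrac12v'\partial^2q_t(\theta_0)v\big| .
\]
It is always at most $CU_t$, by \eqref{k3}. When $U_t\le R$ it is at most
$C_R\eta_t+\chi_t(\delta)$, by Taylor's formula and \eqref{loc}. The ergodic
theorem and \eqref{hyp} then give, on $E_n$,
\[
\omega_n(\delta)\le C\,\E\big[U_0\mathbf 1_{\{U_0>R\}}\big]
+\E\big[\chi_0(\delta)\mathbf 1_{\{U_0\le R\}}\big]+o_P(1).
\]
The first term is small for large $R$. For fixed $R$ the second tends to $0$
with $\delta$, by bounded convergence. As $\omega_n$ is nondecreasing,
$\omega_n(\delta_n)\toP0$ for every random sequence $\delta_n\toP0$.

Put $v_n=\wh\theta_n-\theta_0$ and $v_n^*=-F^{-1}\wh S_n$. Both tend to $0$ in
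probability, so $\theta_0+v_n^*\in\Theta$ with probability tending to $1$. The
criterion is then no larger at $v_n$ than at $v_n^*$, that is,
\[
\tfrac12(v_n-v_n^*)'F(v_n-v_n^*)\le r_n(v_n^*)-r_n(v_n)
\le o_P(1)\big(\|v_n-v_n^*\|^2+\|v_n^*\|^2\big).
\]
Since $F$ is positive definite, $\|v_n-v_n^*\|\le o_P(1)\|v_n^*\|$.

\medskip
4. The first line of \eqref{clt} follows from parts 1 and 3. Since
$\E K_0^2<\infty$, we have $\max_{t\le n}K_t=o_P(\sqrt n)$, and so
$\|v_n\|\max_{t\le n}K_t\toP0$. By \eqref{k2}, on $E_n$ and outside an event of
vanishing probability, the $t$-th terms of $\wh F_n$ and $\wh G_n$ are bounded
by the integrable variable $CK_t^2W_t^2$. When $U_t\le R$ and
$\|v_n\|\le\delta$, \eqref{loc} shows that they differ from
$\partial^2q_t(\theta_0)$ and $\partial q_t(\theta_0)\partial q_t(\theta_0)'$ by
at most $C_R(\eta_t+\delta+\chi_t(\delta))$. We conclude by the ergodic theorem,
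letting $n\to\infty$, $\delta\to0$ and $R\to\infty$ in this order.

\subsubsection*{Proof of Lemma \ref{le:link}}
Under (a) or (b), Lemma \ref{le:inv} gives $\max_{t\le n}\Delta_t=O_P(1)$ and
$n^{-1}\sum_t\|\wh\Psi^t-\Psi^t\|_*\toP0$. Under (b) it also gives
$\max_{t\le n}\|\wh\Psi^t-\Psi^t\|_*=O_P(1)$. In both situations, the bounds of
part 1 of that lemma therefore hold for $\wh f^t$, $\wh H^t$ and $\wh M^t$, up
to a factor $O_P(1)$ which does not depend on $t$.

In case H, put $\kappa=1+\Delta_t/\uh$. At $\theta_0$ we have
$\kappa^{-1}H^t\preceq\wh H^t\preceq\kappa H^t$, so that
$\|P_t-I_m\|\le\kappa-1$. Thus $D_t\le C\Delta_t$ and \eqref{hyp} holds.

In case M, the lengths $\|(M^t)'z\|$ and $\|(\wh M^t)'z\|$ at $\theta_0$ are at
least $\sqrt{\uh}\|z\|$ and differ by at most $\Delta_t\|z\|$. The same
comparison thus holds with $\kappa=(1+\Delta_t/\sqrt{\uh})^2$. Moreover the
product rule gives, uniformly in $t\le n$,
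\[
\|\partial\wh H^t_{\theta_0}-\partial H^t_{\theta_0}\|\le O_P(1)K_t\Delta_t,
\qquad\|\wh H^t-H^t\|_*\le O_P(1)K_t\|\wh M^t-M^t\|_* .
\]
Hence $D_t\le O_P(1)\Delta_t$, and for every $R\ge1$,
\[
\eta_t\le\mathbf 1_{\{K_t>R\}}+O_P(1)R\sum_\Psi\|\wh\Psi^t-\Psi^t\|_* .
\]
This proves \eqref{hyp}. In both cases the conclusions follow from Lemma
\ref{le:lin}.

\subsection{Proofs of Theorems \ref{th:add} and \ref{th:sim}}\label{p:slow}
The values before time $1$ contribute a term of order $t^{1-\ell}$ to $\Psi^t$.
The next lemma shows that the fluctuations of this term are only of order
$t^{1/2-\ell}$, so that it suffices to reproduce its mean.

We use the coupling coefficients of Wu \cite{Wu} and the Efron--Stein
inequality \cite[Theorem 3.1]{BLM}. The latter states that a square integrable
function $Z$ of independent variables satisfies
$\operatorname{Var}Z\le\frac12\sum_k\E(Z-Z^{(k)})^2$, where $Z^{(k)}$ is obtained
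by resampling the $k$-th variable. It extends to countably many variables by
martingale convergence.

\begin{Lemma}\label{le:var}
Let $Y$ be as in Proposition \ref{pr:dw}. Let $Y^*$ be obtained by resampling
$\zeta_0$, and put $\delta_i=\|Y_i-Y_i^*\|_2$. Then
\begin{equation}\label{ren}
\delta_i\le\sum_{j=1}^ia_j(\theta)\delta_{i-j}\quad(i\ge1),\qquad
\sum_{i\ge0}\delta_i\le\frac{2\|Y_0\|_2}{1-a(\theta)} .
\end{equation}
If $\|\Gamma(x)-\Gamma(y)\|\le\sum_{s\in\Z}c_s\|x_s-y_s\|$ with
$\sum_sc_s<\infty$, then
\[
\|\Gamma(Y)-\E\Gamma(Y)\|_2\le
C\,\frac{\|Y_0\|_2}{1-a(\theta)}\Big(\sum_sc_s^2\Big)^{1/2},
\]
where $C$ depends only on the dimension of the values of $\Gamma$.
\end{Lemma}
\emph{Proof.} Subtract the equations for $Y_i$ and $Y_i^*$, and use the
independence of $\zeta_i$ from the past. This gives the first inequality. The
second follows by summation, since $\delta_0\le2\|Y_0\|_2$. Resampling $\zeta_k$
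changes $\Gamma(Y)$ by at most $\sum_{s\ge k}c_s\delta_{s-k}$ in $\L^2$. By
Young's convolution inequality, the sum over $k$ of the squares of these numbers
is at most $(\sum_i\delta_i)^2\sum_sc_s^2$. It remains to apply the Efron--Stein
inequality to each coordinate. \hfill$\square$

\medskip
Below, $g$ is any of $f_{\theta_0}$, $M_{\theta_0}$, $\partial f_{\theta_0}$,
$\partial M_{\theta_0}$. It is $\bar\alpha_j$-Lipschitz in $x_j$, and $\Delta_t$
is the sum of the four terms $\|\wh g^t-g^t\|$.

\subsubsection*{Proof of Theorem \ref{th:add}}
By periodicity,
\[
\sup_{k\ge1}\frac1k\sum_{i\le k}\|u_i\|^2
=\max_{k\le n}\frac1k\sum_{i\le k}\|X_{n+1-i}\|^2 .
\]
This is $O_P(1)$ by stationarity and the ergodic theorem, so condition (b) of
Lemma \ref{le:link} holds.

Let $[s]\in\{1,\ldots,n\}$ be congruent to $s$ modulo $n$. By additivity
$g(x)=g_0+\sum_jg_j(x_j)$, and
\[
\wh g^t-g^t=\sum_{j\ge t}g_j(X_{[t-j]})-\sum_{j\ge t}g_j(X_{t-j}).
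\]
The two sums have the same expectation. In the second one, the squares of the
Lipschitz constants add up to at most $Ct^{1-2\ell}$. In the first one, for
$t\le j<t+n$, the Lipschitz constant in the variable $X_{[t-j]}$ is at most
$\sum_{k\ge0}\bar\alpha_{j+kn}\le C(j^{-\ell}+n^{-\ell})$. For $t\le n$, the
squares of these $n$ numbers also add up to at most $Ct^{1-2\ell}$. Lemma
\ref{le:var} gives $\|\Delta_t\|_2\le Ct^{1/2-\ell}$. Therefore
\begin{equation}\label{Bn}
\E B_n\le\frac1n\sum_{t=1}^n\|W_tK_t\|_2\|\Delta_t\|_2\le Cn^{1/2-\ell}
=o(n^{-1/2}),
\end{equation}
and Lemma \ref{le:link} concludes.

\subsubsection*{Proof of Theorem \ref{th:sim}}
Let $\mu$ be the law of $\xi_0$ and $\mu_n$ the empirical law of
$\xi_1,\ldots,\xi_n$. Let $\mathcal W$ be the Wasserstein distance of order $1$.
As $\E\|\xi_0\|^4<\infty$, Fournier and Guillin \cite[Theorem 1]{FG} give
\[
\E\,\mathcal W(\mu_n,\mu)\le C\pi_n,\qquad\pi_n=n^{-1/\max(m,2)}\log(n+1).
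\]
Let $B_n^{(k)}$ be the value of $B_n$ for $u=u^{(k)}$. We prove by induction that
\begin{equation}\label{ind}
\Lambda(u^{(k)})=O_P(1),\qquad B_n^{(k)}=O_P(\beta_{n,k}),\qquad
\beta_{n,k}=n^{(k+1)(1-\ell)}+n^{1-\ell}\pi_n .
\end{equation}
Under the conditions of the theorem $\beta_{n,k}=o(n^{-1/2})$, so that
\eqref{ind} and Lemma \ref{le:link} give the result. For $k=0$, \eqref{ind}
follows from Lemma \ref{le:inv}. Assume it for some $k$.

\medskip
(i) \emph{The fitted model.} Put $v_n=\wh\theta_n^{(k)}-\theta_0$. By
\eqref{expan}, $v_n=O_P(\beta_{n,k}+n^{-1/2})$. At $\theta=\wh\theta_n^{(k)}$,
\[
\wh\xi_t-\xi_t=(\wh M^t_\theta)^{-1}\big[(M^t_{\theta_0}-\wh M^t_\theta)\xi_t
+f^t_{\theta_0}-\wh f^t_\theta\big].
\]
By {\bf (A2)} and the bounds on $\|\wh f^t\|_*$ and $\|\wh M^t\|_*$,
\[
\|\wh\xi_t-\xi_t\|\le O_P(1)\,W_t^{1/2}(\Delta_t+K_t\|v_n\|)
\]
uniformly in $t\le n$. Since $\max_{t\le n}\Delta_t=O_P(1)$,
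\[
\frac1n\sum_{t=1}^n\Big(\|\wh\xi_t-\xi_t\|
+\big|\|\wh\xi_t\|^2-\|\xi_t\|^2\big|\Big)\le O_P(1)\big(B_n^{(k)}+\|v_n\|\big).
\]
Also $n^{-1}\sum_t\|\xi_t\|^2=m+O_P(n^{-1/2})$. Hence
$1-s_n=O_P(\beta_{n,k}+n^{-1/2})$, and $\mathcal W(\wh\mu_n,\mu_n)$ obeys the
same bound. We obtain
\begin{equation}\label{eps}
\epsilon_n:=\|v_n\|+\mathcal W(\wh\mu_n,\mu)=O_P(\beta_{n,k}+\pi_n).
\end{equation}

(ii) \emph{The simulated past.} Let $\E^*$ be the conditional expectation given
$(\xi_t)_{t\in\Z}$ and the earlier simulations, and write
$\theta=\wh\theta_n^{(k)}$. By {\bf (A3)},
$a(\theta)\le a(\theta_0)+C\|\theta-\theta_0\|$ on $V$. We may therefore work on
the event where $\theta\in V$ and $a(\theta)\le\bar a:=(1+a(\theta_0))/2$, whose
probability tends to $1$. There $\E^*\|\widetilde Y_0\|^2\le C$, and the maximal
ergodic inequality gives $\Lambda(u^{(k+1)})=O_P(1)$.

Let $(\widetilde\zeta_t,\zeta_t)$ be i.i.d.\ pairs forming an optimal coupling
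of $\wh\mu_n$ and $\mu$. Let $\widetilde Y$ and $Y$ be the solutions associated
with $(\theta,\widetilde\zeta)$ and $(\theta_0,\zeta)$, so that $Y$ has the law
of $X$. In the equation for $\widetilde Y_0$, replace successively the past of
$\widetilde Y$ by that of $Y$, then $\theta$ by $\theta_0$, then
$\widetilde\zeta_0$ by $\zeta_0$. Since $\E^*\|\widetilde\zeta_0\|\le\sqrt m$,
joint stationarity gives
\[
\E^*\|\widetilde Y_0-Y_0\|\le\bar a\,\E^*\|\widetilde Y_0-Y_0\|
+C\|v_n\|+C\,\mathcal W(\wh\mu_n,\mu).
\]
Thus $\E^*\|\widetilde Y_0-Y_0\|\le C\epsilon_n$.

For deterministic $x\in(\R^m)^{t-1}$ put
$\bar g_t(x)=\E g(x,X_0,X_{-1},\ldots)$, and let
$\mathbf X_t=(X_{t-1},\ldots,X_1)$. From now on
$\wh g^t=g(\mathbf X_t,u^{(k+1)})$. The coupling shows that
$\|\E^*\wh g^t-\bar g_t(\mathbf X_t)\|\le Ct^{1-\ell}\epsilon_n$. Lemma
\ref{le:var}, applied to $\widetilde Y$, shows that
$\E^*\|\wh g^t-\E^*\wh g^t\|\le Ct^{1/2-\ell}$. The weights $W_tK_t$ are
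constants under $\E^*$. By Markov's inequality, used conditionally and then for
the weights,
\begin{equation}\label{sim}
\frac1n\sum_{t=1}^nW_tK_t\|\wh g^t-\bar g_t(\mathbf X_t)\|
=O_P(1)\big(n^{1/2-\ell}+n^{1-\ell}\epsilon_n\big).
\end{equation}

(iii) \emph{The true past.} Here we must take into account the dependence
between $\mathbf X_t$ and $(X_s)_{s\le0}$. Let $\delta_i$ be the coefficients of
Lemma \ref{le:var} for $X$. For $s\ge1$ put
$T_s=(\sum_{i\ge s}\delta_i^2)^{1/2}$ and
$X_s^\circ=\E[X_s\,|\,\xi_1,\ldots,\xi_s]$. The Efron--Stein inequality, given
$\xi_1,\ldots,\xi_s$, shows that $\|X_s-X_s^\circ\|_2\le T_s$.

In \eqref{ren}, separate the indices $j<s$ from the indices $j\ge s$, and take
the Euclidean norm over $i\ge s$. The inequalities of Minkowski and Young give
\[
T_s\le\sum_{j<s}a_j(\theta_0)T_{s-j}
+\Big(\sum_{i\ge0}\delta_i\Big)\Big(\sum_{j\ge s}a_j(\theta_0)^2\Big)^{1/2}
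\le\sum_{j<s}a_j(\theta_0)T_{s-j}+Cs^{1/2-\ell}.
\]
Summing over $s\le n$ and using $a(\theta_0)<1$, we get
$\sum_{s\le n}T_s\le Cn^{3/2-\ell}$.

The vector $\mathbf X_t^\circ=(X^\circ_{t-1},\ldots,X_1^\circ)$ is independent
of $(X_s)_{s\le0}$. Conditioning on it, Lemma \ref{le:var} gives
\[
\|g(\mathbf X_t^\circ,X_0,X_{-1},\ldots)-\bar g_t(\mathbf X_t^\circ)\|_2
\le Ct^{1/2-\ell}.
\]
Replacing $\mathbf X_t^\circ$ by $\mathbf X_t$ in both terms adds at most
$2\sum_{j<t}\bar\alpha_jT_{t-j}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{true}
\E\Big[\frac1n\sum_{t=1}^nW_tK_t\|g^t-\bar g_t(\mathbf X_t)\|\Big]
\le Cn^{1/2-\ell}.
\end{equation}
Relations \eqref{eps}--\eqref{true} give
$B_n^{(k+1)}=O_P(n^{1-\ell}(\beta_{n,k}+\pi_n))=O_P(\beta_{n,k+1})$, which
completes the induction.

\subsection{Proof of Proposition \ref{pr:arch}}
We may assume $\ell<3/2$. All functions are evaluated at $\theta_0$.

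1. Condition (a) of Lemma \ref{le:link} holds, and $\Delta_t\to0$ a.s. Put
$A_t=\partial H^t/H^t$ and $\wh A_t=\partial\wh H^t/\wh H^t$. As in \cite{RZ},
write
\begin{equation}\label{dec}
\partial\wh q_t=(1-\xi_t^2)\wh A_t-\xi_t^2\,(H^t-\wh H^t)\,\wh A_t/\wh H^t,
\qquad\partial q_t=(1-\xi_t^2)A_t .
\end{equation}
By \eqref{k1}, $\|A_t\|+\|\wh A_t\|\le CK_t$, and then
\begin{equation}\label{AA}
\|\wh A_t-A_t\|+\|\wh A_t/\wh H^t-A_t/H^t\|\le CK_t\min(1,\Delta_t).
\end{equation}
The $K_t^2$ are uniformly integrable, so $\|\wh A_t-A_t\|_2\to0$. The variables
$(1-\xi_t^2)(\wh A_t-A_t)$ are martingale differences, hence their average is
$o_P(n^{-1/2})$.

By \eqref{abel} and the ergodic theorem, weighted means of an integrable
stationary ergodic sequence converge a.s.\ to its expectation, provided that the
weights are nonincreasing and the largest normalized weight tends to $0$. We use
this twice. First, almost surely,
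\[
H^t-\wh H^t=\sum_{j\ge t}b_jX_{t-j}^2\sim c\sum_{i\ge0}(t+i)^{-\lambda}X_{-i}^2
\sim\frac{c\,\E X_0^2}{\lambda-1}\,t^{1-\lambda}.
\]
Second, $n^{\lambda-2}\sum_{t\le n}t^{1-\lambda}Z_t\to\E Z_0/(2-\lambda)$ a.s.,
both for $Z_t=\xi_t^2A_t/H^t$ and for $Z_t=\xi_t^2K_t$. The latter choice
controls the error \eqref{AA}. Thus \eqref{dec} gives
\[
\wh S_n=S_n-n^{1-\lambda}F\beta+o_P(n^{1-\lambda}),
\]
and parts 1 and 3 of Lemma \ref{le:lin} conclude.

\medskip
2. Condition (b) of Lemma \ref{le:link} holds. Put $Z_t=X_t^2-\E X_0^2$. Then
$Z_t=\sum_{j\ge1}b_jZ_{t-j}+\nu_t$, where the $\nu_t=X_t^2-H^t$ are square
integrable martingale differences. Since $\sum_{j\ge1}b_j<1$, a Neumann series
gives $Z_t=\sum_{i\ge0}\gamma_i\nu_{t-i}$ with $\sum_i|\gamma_i|<\infty$. By
Young's inequality, $\|\sum_sc_sZ_s\|_2\le C(\sum_sc_s^2)^{1/2}$ for every
summable $(c_s)$. Now
\[
\wh H^t-H^t=\Big(\sum_{j\ge t}b_j\Big)\frac1n\sum_{s=1}^nZ_s
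-\sum_{j\ge t}b_jZ_{t-j},
\]
and the same formula holds for the derivatives, with $\partial b_j$ in place of
$b_j$. Hence
$\|\Delta_t\|_2\le C(t^{1-\ell}n^{-1/2}+t^{1/2-\ell})\le Ct^{1/2-\ell}$ for
$t\le n$. We conclude as in \eqref{Bn}.

\subsection{Proof of Proposition \ref{pr:garch}}
We check the hypotheses of Lemma \ref{le:lin}. Both $H^t_\theta$ and
$\wh H^t_\theta$ dominate $\Omega(\theta)$, which dominates some $\uh I_m$ by
compactness. Also by compactness, there is $\gamma<1$ such that
$(I-\sum_i\Upsilon_iz^i)^{-1}$ and $(I-\sum_i\mathcal B_iz^i)^{-1}$ are analytic
and bounded for $|z|\le1/\gamma$, uniformly on $\Theta$. The same is true of
their first two derivatives in $\theta$, uniformly on $V$. By Cauchy's
estimates, their $j$-th coefficients are $O(\gamma^j)$ in the norm
$\|\cdot\|_*$.

With $\varepsilon_t(\theta)=X_t-f^t_\theta$, it follows that
\[
\|f^t\|_*\le C\sum_{j\ge1}\gamma^j(1+\|X_{t-j}\|),\qquad
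\|H^t\|_*\le C\sum_{j\ge1}\gamma^j(1+\|\varepsilon_{t-j}\|_*^2).
\]
So $K_t^2:=1+\|f^t\|_*^2+\|H^t\|_*$ is integrable.

The difference $\wh f^t-f^t$ solves the moving average recursion with a forcing
term which vanishes after finitely many steps and has a square integrable norm.
Thus $\E\|\wh f^t-f^t\|_*^2\le C\gamma^{2t}$. By the Cauchy--Schwarz inequality,
$\wh H^t-H^t$ solves the recursion defined by the $\mathcal B_i$ with a forcing
term of expected norm $O(\gamma^t)$. Thus
$\E\|\wh H^t-H^t\|_*\le Ct\gamma^t$. For $\gamma<\gamma_1<1$ we deduce that
\[
\sup_{t\ge1}\gamma_1^{-t}\big(\|\wh f^t-f^t\|_*+\|\wh H^t-H^t\|_*\big)<\infty
\qquad\text{a.s.}
\]
As in case H of Lemma \ref{le:link},
$\|P_t-I_m\|\le\|\wh H^t-H^t\|_*/\uh$. Hence $D_t+\eta_t=O(\gamma_1^t)$ a.s.,
\eqref{hyp} holds, and $\sum_{t\ge1}W_tK_tD_t<\infty$ a.s. Part 2 of Lemma
\ref{le:lin} gives $\wh S_n-S_n=O_P(1/n)$, and part 4 gives \eqref{clt}.

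\begin{thebibliography}{99}\small
\bibitem{ABZ} Avarucci, M., Beutner, E. and Zaffaroni, P. (2013). On moment
conditions for quasi-maximum likelihood estimation of multivariate ARCH models.
\emph{Econometric Theory} 29, 545--566.
\bibitem{BBM} Baillie, R. T., Bollerslev, T. and Mikkelsen, H. O. (1996).
Fractionally integrated generalized autoregressive conditional
heteroskedasticity. \emph{J. Econometrics} 74, 3--30.
\bibitem{BT} Bardet, J.-M. and Tchabo MBienkeu, Y. G. (2023). Quasi-maximum
likelihood estimation of long-memory linear processes. arXiv:2310.14711.
\bibitem{BW} Bardet, J.-M. and Wintenberger, O. (2009). Asymptotic normality of
the quasi-maximum likelihood estimator for multidimensional causal processes.
\emph{Ann. Statist.} 37, 2730--2759. Numbering refers to arXiv:0712.0679.
\bibitem{Bi} Billingsley, P. (1961). The Lindeberg--L\'evy theorem for
martingales. \emph{Proc. Amer. Math. Soc.} 12, 788--792.
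\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.
\bibitem{BFS} Boussama, F., Fuchs, F. and Stelzer, R. (2011). Stationarity and
geometric ergodicity of BEKK multivariate GARCH models. \emph{Stochastic
Process. Appl.} 121, 2331--2360.
\bibitem{CLL} Cai, B., Liu, M. and Ling, S. Statistical inference for
heavy-tailed vector ARMA-GARCH/IGARCH models. \emph{Statist. Sinica},
doi:10.5705/ss.202025.0286.
\bibitem{CL} Comte, F. and Lieberman, O. (2003). Asymptotic theory for
multivariate GARCH processes. \emph{J. Multivariate Anal.} 84, 61--84.
\bibitem{DW} Doukhan, P. and Wintenberger, O. (2008). Weakly dependent chains
with infinite memory. \emph{Stochastic Process. Appl.} 118, 1997--2013.
\bibitem{FG} Fournier, N. and Guillin, A. (2015). On the rate of convergence in
Wasserstein distance of the empirical measure. \emph{Probab. Theory Related
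Fields} 162, 707--738.
\bibitem{FZ} Francq, C. and Zako\"{\i}an, J.-M. (2004). Maximum likelihood
estimation of pure GARCH and ARMA-GARCH processes. \emph{Bernoulli} 10,
605--637.
\bibitem{GKL} Giraitis, L., Kokoszka, P. and Leipus, R. (2000). Stationary ARCH
models: dependence structure and central limit theorem. \emph{Econometric
Theory} 16, 3--22.
\bibitem{Gl} Glaeser, G. (1963). Racine carr\'ee d'une fonction
diff\'erentiable. \emph{Ann. Inst. Fourier} 13, 203--210.
\bibitem{GJ} Gong, H. and Jiang, F. (2026). Tensor-BEKK: conditional covariance
modeling and inference for tensor-valued time series. arXiv:2609.18157.
\bibitem{HP} Hafner, C. M. and Preminger, A. (2009). On asymptotic theory for
multivariate GARCH models. \emph{J. Multivariate Anal.} 100, 2044--2054.
\bibitem{Ling} Ling, S. (2007). Self-weighted and local quasi-maximum likelihood
estimators for ARMA-GARCH/IGARCH models. \emph{J. Econometrics} 140, 849--873.
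\bibitem{PR} Politis, D. N. and Romano, J. P. (1992). A circular
block-resampling procedure for stationary data. In \emph{Exploring the Limits of
Bootstrap}, 263--270. Wiley.
\bibitem{Po} Pollard, D. (1985). New ways to prove central limit theorems.
\emph{Econometric Theory} 1, 295--313.
\bibitem{RZ} Robinson, P. M. and Zaffaroni, P. (2006). Pseudo-maximum likelihood
estimation of ARCH($\infty$) models. \emph{Ann. Statist.} 34, 1049--1074.
\bibitem{SM} Straumann, D. and Mikosch, T. (2006). Quasi-maximum-likelihood
estimation in conditionally heteroscedastic time series: a stochastic recurrence
equations approach. \emph{Ann. Statist.} 34, 2449--2495.
\bibitem{SV} Stroock, D. W. and Varadhan, S. R. S. (1979).
\emph{Multidimensional Diffusion Processes}. Springer.
\bibitem{Wu} Wu, W. B. (2005). Nonlinear system theory: another look at
dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
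\end{thebibliography}
\end{document}
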